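\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\AVR}{AVR}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pe}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title[Existence of isoperimetric-isodiametric regions]{On the existence of isoperimetric-isodiametric regions under non-negative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An isoperimetric-isodiametric region minimizes the product of radius and perimeter among sets of given volume. Mondino and Spadaro proved that such regions exist on manifolds with non-negative Ricci curvature which are $C^0$-locally asymptotic to $\R^n$. We decide in every dimension whether the assumption at infinity is needed. For $n=2$ it is not: minimizers exist for every volume on every complete surface with non-negative curvature. For $n\geq3$ it is enough that the volume ratio at infinity equals $1$, and no smaller value suffices. Indeed we construct metrics on $\R^n$ with positive Ricci curvature and bi-Lipschitz constant arbitrarily close to $1$ which have no minimizer of any volume.

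The same metrics have no isoperimetric region of any volume. This answers in the negative a question of Antonelli, Bru\`e, Fogagnolo and Pozzetta.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M^n,g)$ be a complete Riemannian manifold. For a measurable set $E\subset M$ we write $|E|$ for its volume, $\Pe(E)$ for its perimeter, and $\rad(E)$ for the infimum of the radii of the metric balls containing $E$ up to a null set. Mondino and Spadaro \cite{MS} introduced the problem
\begin{equation}\label{eq:J}
J(V):=\inf\{\rad(E)\,\Pe(E)\;:\;E\subset M,\ |E|=V\},\qquad 0<V<|M|,
\end{equation}
and called its minimizers \emph{isoperimetric-isodiametric regions}. In $\R^n$ one has $J(V)=nV$, and the minimizers are the round balls. If $\Ric\geq0$ then $J(V)\leq nV$ \cite[Theorem 1.1]{MS}.

Minimizers exist if $M$ is compact, but in general a minimizing sequence can drift to infinity. The existence theorem of \cite[Theorem 1.3]{MS}, which as far as we know has not been improved, excludes this under two assumptions: $\Ric\geq0$, and $(M,g,x_k)$ converges to $\R^n$ in the pointed $C^0$ topology along every diverging sequence $x_k$. This leads to the question studied here: \emph{does non-negative Ricci curvature alone guarantee the existence of isoperimetric-isodiametric regions?}

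We show that the answer is yes for $n=2$ and no for every $n\geq3$.

\begin{theorem}\label{thm:surf}
Let $(M^2,g)$ be a complete surface with non-negative Gauss curvature. Then for every $V\in(0,|M|)$ there exists an isoperimetric-isodiametric region of volume $V$.
\end{theorem}

The theorem covers, for example, Hamilton's cigar soliton, which is asymptotic to a cylinder and is therefore excluded in \cite{MS}. Its isoperimetric counterpart is due to Ritor\'e \cite{Rit}; see \cite{AP} for Alexandrov surfaces.

In higher dimensions, for $M$ non-compact with $\Ric\geq0$, we consider the \emph{volume ratio at infinity} and the usual asymptotic volume ratio,
\[
\theta_\infty:=\lim_{R\to\infty}\ \liminf_{x\to\infty}\frac{|B_R(x)|}{\omega_nR^n},\qquad
\AVR:=\lim_{R\to\infty}\frac{|B_R(x_0)|}{\omega_nR^n}.
\]
By the Bishop--Gromov inequality both limits exist and $\AVR\leq\theta_\infty\leq1$.

\begin{theorem}\label{thm:theta}
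Let $(M^n,g)$ be complete and non-compact, with $\Ric\geq0$ and $\theta_\infty=1$. Then for every $V>0$ there exists an isoperimetric-isodiametric region of volume $V$.
\end{theorem}

Pointed $C^0$ convergence to $\R^n$ implies $\theta_\infty=1$, so this contains the theorem of \cite{MS}. A similar weakening of the hypothesis was obtained for the isoperimetric problem in \cite{AFP}. Our main result shows that the value $1$ is optimal for all $n\geq3$.

\begin{theorem}\label{thm:main}
For every $n\geq3$ and $\eta>0$ there is a smooth metric $g$ on $\R^n$ with
\[
\Ric_g>0,\qquad (1+\eta)^{-1}g_{\R^n}\leq g\leq(1+\eta)\,g_{\R^n},
\]
such that
\begin{enumerate}
\item[(i)] $(\R^n,g)$ has no isoperimetric-isodiametric region of any volume $V>0$;
\item[(ii)] $(\R^n,g)$ has no isoperimetric region of any volume $V>0$.
\end{enumerate}
In particular $g$ is complete and $\theta_\infty\geq\AVR\geq(1+\eta)^{-n}$.
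\end{theorem}

\begin{remark}
Part (ii) concerns the classical problem of minimizing $\Pe(E)$ at fixed volume. Antonelli, Bru\`e, Fogagnolo and Pozzetta \cite{ABFP} proved that if $\Ric\geq0$ and $\AVR>0$, isoperimetric regions of large volume exist provided that no asymptotic cone splits more lines than $M$ does. They asked \cite[Section 1.4]{ABFP} whether this last assumption can be dropped, and (ii) shows that it cannot. The closest earlier example is due to Antonelli and Glaudo \cite{AG}. It has positive sectional curvature and no isoperimetric regions of volume less than $1$, but by \cite{ABFP} it has isoperimetric regions of all large volumes.\hfill$\Box$
\end{remark}

Let us describe the proof of Theorem \ref{thm:main}. We fix a compact range of slopes and consider all products of a line with a convex rotationally symmetric metric on $\R^{n-1}$ having slope in that range. Let $\Lambda$ be the infimum of $\rad(E)\Pe(E)/|E|$ over all these models. We build a metric whose cross-section runs very slowly through a dense family of models, so that $J(V)\leq\Lambda V$ for every $V$. We also add a decaying tail to the cross-sections. The tail supplies the curvature which pays for their variation, and it keeps every ball inside a strictly smaller range of slopes. This gives $\rad(E)\Pe(E)>\Lambda|E|$ for every $E$. The value of $\Lambda$ never has to be computed.

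Three ingredients have known precedents. Warping the line by a superharmonic function of the cross-section goes back to the examples of Kasue and Washio \cite{KW}, for $n\geq4$. Moving slowly through a family of cross-sections is in the spirit of Colding and Naber \cite{CN}. A singular edge appearing only at infinity is the mechanism of \cite{AG}. In dimension three the cross-section is parabolic and carries no non-constant positive superharmonic function; this difficulty is resolved by the particular choice of tail in Lemma \ref{lem:tail}.

Section \ref{sec:prel} contains preliminaries. Theorems \ref{thm:surf} and \ref{thm:theta} are proved in Section \ref{sec:ex}, and Theorem \ref{thm:main} in Section \ref{sec:nonex}. In Section \ref{sec:further} we show that the regularity theorem of \cite{MS} fails without its smoothness assumption on the enclosing ball.

\section{Notation and preliminaries}\label{sec:prel}

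Manifolds are smooth, connected, complete and without boundary, and $\omega_n$ is the volume of the unit ball of $\R^n$. A set $E$ with $|E|>0$ and $\rad(E)<\infty$ is contained, up to a null set which we discard, in a ball of radius $\rad(E)$. We use two facts from \cite[Theorems 1.1 and 5.2]{MS}.
\begin{enumerate}
\item[(A)] If $\Ric\geq0$, every metric ball satisfies $r\,\Pe(B_r)\leq n|B_r|$. Hence $J(V)\leq nV$, and if $J(V)=nV$ then the balls of volume $V$ are minimizers.
\item[(B)] If some minimizing sequence for \eqref{eq:J} lies in a fixed compact set, then a minimizer exists. In particular minimizers exist if $M$ is compact.
\end{enumerate}

The next lemma is a local form of an argument of Balogh and Krist\'aly \cite{BK}.

\begin{lemma}\label{lem:BM}
Let $\Ric\geq0$ and let $E\subset B_r(x)$ have finite perimeter. Then for every $R>0$
\[
(R+r)\,\Pe(E)\geq n|E|^{\frac{n-1}n}\big(|B_R(x)|^{\frac1n}-|E|^{\frac1n}\big).
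\]
\end{lemma}

\begin{proof}
By approximation we may assume that $E$ is compact, non-empty and smoothly bounded. Let $Z_s$ be the set of points at time $s\in(0,1)$ on minimizing geodesics $[0,1]\to M$ from $E$ to $\overline B_R(x)$. The Brunn--Minkowski inequality \cite{St} states that $|Z_s|^{1/n}\geq(1-s)|E|^{1/n}+s|B_R(x)|^{1/n}$. Since $Z_s$ lies within distance $s(R+r)$ of $E$, we have $|Z_s|\leq|E|+s(R+r)\Pe(E)+o(s)$. Now let $s\downarrow0$.
\end{proof}

\begin{lemma}\label{lem:escape}
Let $M$ be non-compact, with $\Ric\geq0$ and $v:=\inf_x|B_1(x)|>0$. If $J(V)$ is not attained, there is a minimizing sequence $E_k\subset B_{r_k}(x_k)$ with $r_k=\rad(E_k)\to r\in(0,\infty)$ and $x_k\to\infty$.
\end{lemma}

\begin{proof}
Take any minimizing sequence. Its radii are bounded below because $V\leq\omega_nr_k^n$. Placing disjoint unit balls along a ray from $x_k$ gives $|B_{r_k}(x_k)|\geq\lfloor r_k/2\rfloor v$. By Lemma \ref{lem:BM} with $R=r_k$, the boundedness of $r_k\Pe(E_k)$ then bounds $r_k$ from above. The centers diverge by (B), and we pass to a subsequence.
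\end{proof}

\section{Existence of isoperimetric-isodiametric regions}\label{sec:ex}

\subsection{Manifolds with Euclidean volume ratio at infinity}

\begin{proof}[Proof of Theorem \ref{thm:theta}]
By Bishop--Gromov, $\theta_\infty=1$ implies that $|B_R(x)|\to\omega_nR^n$ as $x\to\infty$, for every $R$. In particular Lemma \ref{lem:escape} applies. Suppose that $J(V)$ is not attained, and take the sequence given by that lemma. Applying Lemma \ref{lem:BM} and letting $k\to\infty$ we get
\[
J(V)\geq n\,r\,V^{\frac{n-1}n}\,\frac{\omega_n^{1/n}R-V^{1/n}}{R+r}.
\]
Letting $R\to\infty$ and using $V\leq\omega_nr^n$ gives $J(V)\geq nV$. By (A) the infimum is then attained, a contradiction.
\end{proof}

\subsection{The case of surfaces}
Here a sequence may also escape along a cylindrical end. We exclude this by comparing it with a cap.

In this paragraph and in the next two lemmas, $M$ is diffeomorphic to $\R^2$ and has curvature $K\geq0$. Let $b$ be the supremum of the Busemann functions of the rays from a fixed point, shifted so that $\min b=0$. We recall the following facts \cite{CG,Sh}.
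\begin{enumerate}
\item[(a)] The function $b$ is convex, proper and $1$-Lipschitz. For $s>0$ the set $C_s:=\{b\leq s\}$ is a disc bounded by the Lipschitz curve $\Gamma_s:=\{b=s\}$. We denote the length of $\Gamma_s$ by $\ell(s)$.
\item[(b)] From every point there issues a ray along which $b$ grows with unit speed. Hence $b$ is differentiable at the interior points of these rays, and $|\nabla b|=1$ a.e.
\item[(c)] The gradient flow of $-b$ defines a $1$-Lipschitz deformation retraction $\pi_s:\{b\geq s\}\to\Gamma_s$. It is constant along each ray of (b) contained in $\{b\geq s\}$.
\end{enumerate}
By (c), a Jordan curve enclosing $C_s$ is mapped by $\pi_s$ onto $\Gamma_s$, and so has length at least $\ell(s)$. In particular $\ell$ is non-decreasing. Set $L:=\lim_{s\to\infty}\ell(s)\in(0,\infty]$.

\begin{lemma}[Caps]\label{lem:cap}
If $L<\infty$, then $J(V)\leq\sqrt{V^2+L^4/4}$ for every $V>0$.
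\end{lemma}

\begin{proof}
Choose $s$ with $|C_s|=V$, and let $d$ be the distance from a minimum point of $b$. Convexity gives $b\leq\langle\nabla b,d\,\nabla d\rangle$ a.e. Testing the Laplacian comparison $\Delta(d^2/2)\leq2$ with $\phi=\min\{1,(s-b)_+/\delta\}$ we find
\[
2V\geq2\int\phi\geq-\int\langle\nabla\phi,d\,\nabla d\rangle\geq(s-\delta)\int|\nabla\phi|.
\]
Letting $\delta\downarrow0$ yields $s\,\ell(s)\leq2V$.

Next fix $x_0\in\Gamma_{s/2}$ and let $y\in C_s$. Write $\{x_0,y\}=\{x,z\}$ with $b(x)\leq b(z)$, so that $b(z)>0$. Follow the ray of (b) from $x$ up to the point $x'$ with $b(x')=b(z)$. Then $d_g(x,x')\leq s/2$ and $d_g(x',z)\leq L/2$. Suppose that $x'\neq x,z$, and let $\xi$ be the initial velocity of a minimizing geodesic from $x'$ to $z$. By convexity $\langle\nabla b(x'),\xi\rangle\leq0$, so the hinge $x\,x'z$ has angle at most $\pi/2$. Toponogov's theorem gives $d_g(x,z)^2\leq(s^2+L^2)/4$, and this is also clear if $x'\in\{x,z\}$. Therefore
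\[
\big(\rad(C_s)\Pe(C_s)\big)^2\leq\tfrac14(s^2+L^2)\,\ell(s)^2\leq V^2+L^4/4.\qedhere
\]
\end{proof}

\begin{lemma}[Balls around the end]\label{lem:band}
Let $L<\infty$ and $s:=b(x)-\rho-1>0$. If $B_\rho(x)$ contains a Jordan curve enclosing $C_s$, then $\rho\geq\ell(s)/2$ and
\[
|B_\rho(x)|\leq2\ell(s)\sqrt{\rho^2-\ell(s)^2/12}+(2\rho+2)\big(L-\ell(s)\big).
\]
\end{lemma}

\begin{proof}
Give $\Gamma_s$ its length metric, and consider the map $\Phi=(b,\pi_s)$ from $\{b\geq s\}$ to the flat cylinder $\R\times\Gamma_s$. By (b) and (c), almost everywhere $|d\pi_s|\leq1$ and $d\pi_s(\nabla b)=0$, so $|d\Phi|\leq1$. Thus $\Phi$ increases neither length nor area, and it maps $B:=B_\rho(x)$ into the ball $B'$ of radius $\rho$ around $\Phi(x)$. Since $\pi_s(B)=\Gamma_s$, we get $\rho\geq\ell(s)/2$. By the Cauchy--Schwarz inequality,
\[
|B'|=\int_{-\ell(s)/2}^{\ell(s)/2}2\sqrt{\rho^2-y^2}\,dy\leq2\ell(s)\sqrt{\rho^2-\ell(s)^2/12}.
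\]
The set $W=\{s\leq b\leq s+2\rho+2\}$ contains $B$, and $|W|\leq(2\rho+2)L$ by the coarea formula. It is mapped onto $W'=[s,s+2\rho+2]\times\Gamma_s$. Hence $W'\setminus B'\subset\Phi(W\setminus B)$, which gives $|W'|-|B'|\leq|W|-|B|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surf}]
By (B) we may assume that $M$ is non-compact. Then $\inf_x|B_1(x)|>0$ by \cite[Theorem A]{CK}. Suppose that $J(V)$ is not attained and take $E_k,r_k,x_k$ as in Lemma \ref{lem:escape}. If $M$ is not diffeomorphic to $\R^2$, it is a flat cylinder or a flat M\"obius band \cite{CG}. In that case the balls $B_{r_k}(x_k)$ can be translated along the end into a fixed compact set, contradicting (B). So $M$ is diffeomorphic to $\R^2$, and $\int_MK\leq2\pi$ by the Cohn-Vossen inequality.

Set $\rho_k=r_k+1/k$ and $s_k=b(x_k)-\rho_k-1\to\infty$. Choose smooth open sets $\Omega_k\Subset B_{\rho_k}(x_k)$ with $|\Omega_k|\to V$ and $\Pe(\Omega_k)\leq\Pe(E_k)+1/k$. Then $r\limsup_k\Pe(\Omega_k)\leq J(V)$. The boundary $\partial\Omega_k$ consists of Jordan curves in $\{b>s_k\}$. The number of those which enclose $C_{s_k}$ is even, because $\Omega_k$ is bounded and disjoint from $C_{s_k}$. Along a subsequence one of the following two cases occurs.

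\emph{Case 1: no boundary curve encloses $C_{s_k}$.} The discs $U$ bounded by these curves cover $\Omega_k$ and are disjoint from $C_{s_k}$, so $\int_UK\leq\int_{M\setminus C_{s_k}}K\to0$. The Fiala--Huber inequality \cite{Hu} states that $\Pe(U)^2\geq(4\pi-2\int_UK)|U|$. Summing over the discs, $\Pe(\Omega_k)^2\geq4\pi V-o(1)$. Since $V\leq\pi r^2$ we get $J(V)\geq2V$, and by (A) the infimum is attained. This is a contradiction.

\emph{Case 2: at least two boundary curves enclose $C_{s_k}$.} Then $\Pe(\Omega_k)\geq2\ell(s_k)$, so $L<\infty$ and $J(V)\geq2Lr$. Passing to the limit in Lemma \ref{lem:band} gives $V^2\leq4L^2r^2-L^4/3$. Hence $J(V)\geq\sqrt{V^2+L^4/3}$, contradicting Lemma \ref{lem:cap}.
\end{proof}

\section{Manifolds with positive Ricci curvature where existence fails for every volume}\label{sec:nonex}

This section is devoted to Theorem \ref{thm:main}. Write the points of $\R^n$ as $(t,x)\in\R\times\R^{n-1}$, set $r=|x|$ and $p=n-2\geq1$, and let $g_S$ be the round metric of $S^p$. For positive continuous functions $h,a$ of $(r,t)$ with $a(0,t)=1$ we put
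\[
g[h,a]:=h^2dt^2+a^2dr^2+r^2g_S=h^2dt^2+|dx|^2+\frac{a^2-1}{r^2}\,(x\cdot dx)^2 .
\]
This is a continuous metric with volume element $ha\,dt\,dx$. It is smooth if $h$ and $a$ are smooth and even in $r$. For a continuous metric the perimeter is the Riemannian area of the reduced boundary. Volume, perimeter and radius are all monotone in the metric.

In the smooth case, $g[h,a]$ is a warped product over the $(r,t)$-half-plane. Set
\[
k_1=\frac{a_r}{ra^3},\qquad k_2=-\frac{h_r}{rha^2},\qquad k_3=-\frac1{ah}\Big[\Big(\frac{h_r}a\Big)_r+\Big(\frac{a_t}h\Big)_t\Big].
\]
In the natural orthonormal frame, with $\vartheta$ denoting any spherical direction, the non-zero components of the Ricci tensor are
\begin{equation}\label{eq:Ric}
\begin{aligned}
\Ric_{rr}&=pk_1+k_3,\qquad \Ric_{\vartheta\vartheta}=k_1+k_2+(p-1)\frac{1-a^{-2}}{r^2},\qquad \Ric_{rt}=\frac{p\,a_t}{ra^2h},\\
\Ric_{tt}&=pk_2+k_3=-\frac1{ahr}\Big[r^{1-p}\Big(\frac{r^ph_r}a\Big)_r+r\Big(\frac{a_t}h\Big)_t\Big].
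\end{aligned}
\end{equation}

\subsection{The model metrics}
For $s\geq1$ let $\cA_s$ be the set of continuous non-decreasing functions $A:[0,\infty)\to[1,s]$ with $A(0)=1$. We use the subscript $A$ for quantities computed in the product metric $g_A:=g[1,A]$, and define
\[
\Lambda(s):=\inf\Big\{\frac{\rad_A(E)\,\Pe_A(E)}{|E|_A}\;:\;A\in\cA_s,\ E\subset\R^n\text{ bounded},\ |E|_A>0\Big\}.
\]

\begin{lemma}\label{lem:tilt}
There are numbers $m>1$ arbitrarily close to $1$ for which there exists $\kappa>0$ with
\begin{equation}\label{eq:tilt}
n\geq\Lambda(s)\geq\Lambda(m)+\kappa(m-s)\qquad\text{for all }s\in[1,m].
\end{equation}
\end{lemma}

\begin{proof}
We have $\Lambda(1)=n$. If $s\leq s'$, replacing $A\in\cA_{s'}$ by $\min\{A,s\}$ shows that $\Lambda(s')\leq\Lambda(s)\leq\frac{s'}s\Lambda(s')$. So $\Lambda$ is continuous and non-increasing.

Fix $m_1>1$ and take a smooth even $A\in\cA_{m_1}$ with $A''(0)>0$. By \eqref{eq:Ric} the metric $g_A$ has positive scalar curvature at the origin. Small balls centered there satisfy $R\,\Pe(B_R)/|B_R|=n-\frac{\mathrm{Scal}}{3(n+2)}R^2+o(R^2)$, so $\Lambda(m_1)<n$. Let $\kappa=\frac{n-\Lambda(m_1)}{2(m_1-1)}$, and let $m$ be a minimum point of $\Lambda(s)+\kappa s$ on $[1,m_1]$. This function is smaller at $m_1$ than at $1$. Thus $m>1$, and \eqref{eq:tilt} holds.
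\end{proof}

We fix such $m$ and $\kappa$, with $m^2\leq1+\eta$ and $m\leq2$. We also fix two smooth non-decreasing functions. The first, $\chi:\R\to[0,1]$, equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. The second, $\zeta:[0,\infty)\to[0,\infty)$, vanishes near $0$ and satisfies $\zeta(r)\leq r$, with equality for $r\geq1$.

The construction depends on a large parameter $T\geq1$ and a small parameter $\eps>0$, chosen in this order. From now on $c,C>0$ denote constants depending only on $n,m,\chi,\zeta$. We use the slow variable $\tau=\eps t$ and the notation
\[
\sigma=\sqrt{T^2+\tau^2},\qquad z=r+\sigma,\qquad N=\sigma^{1/8},\qquad w=\min\{r,1\}\,z^{-5/4}.
\]
Note that $\sigma'^2+\sigma\sigma''=1$, $\sigma''>0$ and $|\sigma'''|\leq3\sigma^{-2}$.

\subsection{The cross-sections}
A smooth even function $\psi$, non-decreasing from $[0,\infty)$ to $[0,1]$, will be called \emph{$Q$-admissible}, for $Q\geq1$, if
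\[
\psi\leq Qr^2\ \text{ and }\ \psi'\geq r/Q\ \text{ on }[0,1],\qquad 1-\psi\leq Q\psi'\ \text{ on }[1,\infty),\qquad\psi=1\ \text{ on }[Q,\infty).
\]
These conditions are preserved by convex combinations and by increasing $Q$. They hold for some $Q$ whenever $\psi(0)=0<\psi''(0)$ and there is $R>1$ such that $\psi'>0$ on $(0,R)$, $\psi$ is concave near $R$, and $\psi=1$ on $[R,\infty)$. We can therefore fix $Q_j$-admissible functions $\psi_j$, with $Q_j$ non-decreasing, such that
\begin{equation}\label{eq:dense}
\text{every $A\in\cA_m$ is the locally uniform limit of a subsequence of }1+(m-1)\psi_j .
\end{equation}
We require $T\geq Q_1^8$, choose $\tau_j\geq\max\{T,Q_{j+1}^8\}$ with $\tau_{j+1}\geq4\tau_j$, and set
\[
\Psi(r,\tau):=\psi_1(r)+\sum_{j\geq1}\chi(\tau/\tau_j)\big(\psi_{j+1}(r)-\psi_j(r)\big).
\]
Thus $\Psi=\psi_{j+1}$ for $2\tau_j\leq\tau\leq4\tau_j$. For each $\tau$ the function $\Psi(\cdot,\tau)$ is $N$-admissible, and
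\begin{equation}\label{eq:Psi}
\begin{gathered}
\sigma|\Psi_\tau|+\sigma^2|\Psi_{\tau\tau}|\leq C\,\mathbf 1_{\{r\leq N\}},\\
|\Psi_\tau|\leq CNr^2\sigma^{-1}\quad\text{for }r\leq1,\qquad\Psi_\tau^2\leq CN\sigma^{-2}\Psi_r\quad\text{for }r\geq1.
\end{gathered}
\end{equation}
Indeed $\Psi$ depends on $\tau$ only on the intervals $[\tau_j,2\tau_j]$. There $\tau_j\leq\sigma\leq3\tau_j$, both $\psi_j$ and $\psi_{j+1}$ are $N$-admissible, and $\Psi=(1-\chi)\psi_j+\chi\psi_{j+1}$. The last inequality in \eqref{eq:Psi} follows from $\chi'^2\leq C\min\{\chi,1-\chi\}$ and
\[
(\psi_{j+1}-\psi_j)^2\leq(1-\psi_j)+(1-\psi_{j+1})\leq N(\psi_j'+\psi_{j+1}').
\]

Next we introduce the tail
\[
\beta(r,\tau):=z^{-1/4}+\tfrac14\sigma z^{-5/4}+\tfrac14\sigma^2z^{-9/4},\qquad D_\beta:=-r\beta_{\tau\tau}+\frac{\beta_\tau^2}{|\beta_r|}.
\]
Its coefficients are chosen so as to obtain \eqref{eq:sign} below, which is needed only when $n=3$.

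\begin{lemma}\label{lem:tail}
We have $z^{-1/4}\leq\beta\leq\frac32z^{-1/4}$ and
\[
-\beta_r\geq\tfrac14z^{-5/4},\quad|\beta_\tau|\leq\tfrac38\sigma z^{-9/4},\quad|\beta_{\tau\tau}|\leq Cz^{-9/4},\quad|D_\beta|+\sigma|\partial_\tau D_\beta|\leq Cz^{-5/4}.
\]
Moreover
\begin{equation}\label{eq:sign}
\int_0^\infty D_\beta\,dr\leq-\tfrac1{20}\,\sigma^{-1/4}.
\end{equation}
\end{lemma}

\begin{proof}
Regarding $\beta$ as a function of $(r,\sigma)$ we compute
\[
-\beta_r=\tfrac14z^{-5/4}+\tfrac5{16}\sigma z^{-9/4}+\tfrac9{16}\sigma^2z^{-13/4},\qquad
\beta_\sigma=\tfrac3{16}\sigma z^{-9/4}-\tfrac9{16}\sigma^2z^{-13/4}.
\]
The pointwise bounds follow from these formulas, from $\sigma\leq z$ and from the bounds on the derivatives of $\sigma$. Since $\int_0^\infty rz^{-\gamma}dr=\frac{\sigma^{2-\gamma}}{(\gamma-1)(\gamma-2)}$ for $\gamma>2$, we get
\[
\int_0^\infty r\beta_\sigma\,dr=\tfrac25\sigma^{3/4},\qquad\text{hence}\qquad\int_0^\infty r\beta_{\sigma\sigma}\,dr=\tfrac3{10}\sigma^{-1/4}.
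\]
Furthermore
\[
\int_0^\infty\frac{\beta_\sigma^2}{|\beta_r|}\,dr\leq\tfrac9{16}\sigma^2\int_0^\infty z^{-13/4}dr=\tfrac14\sigma^{-1/4}.
\]
As $\beta_{\tau\tau}=\sigma'^2\beta_{\sigma\sigma}+\sigma''\beta_\sigma$, it follows that $\int_0^\infty D_\beta\,dr\leq-\sigma^{-1/4}\big(\frac1{20}\sigma'^2+\frac25\sigma\sigma'')$. This implies \eqref{eq:sign}.
\end{proof}

We can now define the radial coefficient of the metric:
\[
a:=1+q\Psi,\qquad q(r,\tau):=m-1-\beta(\zeta(r),\tau).
\]
For $T$ large, $\frac{m-1}2\leq q\leq m-1$. The function $a$ is smooth and even in $r$, it equals $1$ at $r=0$, and
\begin{equation}\label{eq:a}
1\leq a\leq m-z^{-1/4},\qquad|a_\tau|\leq C\sigma z^{-9/4}+C\sigma^{-1}\mathbf 1_{\{r\leq N\}}.
\end{equation}
The quantity which governs the sign of the Ricci curvature is
\[
D:=ra_{\tau\tau}+p\,\frac{a_\tau^2}{a_r}.
\]

\begin{lemma}\label{lem:a}
For $r>0$ we have
\begin{equation}\label{eq:aw}
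a_r\geq cw,\qquad r|a_{\tau\tau}|+\frac{r|a_\tau|}\sigma+\frac{a_\tau^2}{a_r}\leq Cw.
\end{equation}
If $p=1$ and $r\geq1$, then also $D\leq D_\beta+C\sigma^{-3/8}w$.
\end{lemma}

\begin{proof}
Let first $r\leq1$, so that $w$ is comparable with $r\sigma^{-5/4}$. By admissibility and \eqref{eq:Psi},
\[
a_r\geq q\Psi_r\geq cr/N,\qquad|a_\tau|\leq CNr^2\sigma^{-1},\qquad|a_{\tau\tau}|\leq C\sigma^{-2}.
\]
Hence $a_r\geq cw$, and the sum in \eqref{eq:aw} is at most $CN^3r\sigma^{-2}\leq Cw$.

Let now $r\geq1$. Then $a_\tau=-\beta_\tau\Psi+q\Psi_\tau$ and
\[
a_r=|\beta_r|\Psi+q\Psi_r\geq\tfrac14z^{-5/4}\Psi+c(1-\Psi)/N\geq cw.
\]
The Cauchy--Schwarz inequality and \eqref{eq:Psi} give
\[
\frac{a_\tau^2}{a_r}\leq\frac{\beta_\tau^2}{|\beta_r|}+CN\sigma^{-2}\mathbf 1_{\{r\leq N\}},\qquad r|a_{\tau\tau}+\beta_{\tau\tau}|\leq CN\sigma^{-2}\mathbf 1_{\{r\leq N\}}.
\]
Since $N\sigma^{-2}\mathbf 1_{\{r\leq N\}}\leq C\sigma^{-3/8}w$, the remaining claims follow from Lemma \ref{lem:tail} and \eqref{eq:a}.
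\end{proof}

\subsection{Positivity of the Ricci curvature}
It remains to choose the warping of the line.

\begin{lemma}\label{lem:u}
If $T$ is large, there is a smooth function $u(r,\tau)$, even in $r$, such that
\[
|u|\leq Cz^{-1/4},\qquad|u_r|\leq Cw,\qquad|u_\tau|\leq C\sigma^{-1},
\]
and such that $F:=-r^{1-p}(r^pu_r/a)_r$ satisfies $D+cw\leq F\leq Cw$.
\end{lemma}

\begin{proof}
We define $F$ first. By \eqref{eq:aw} there is a constant $C_0$ with $D+w\leq C_0w$. Set
\[
F:=\big(1-\chi(r)\big)\,C_0\,r\sigma^{-5/4}+\chi(r)F_\infty,\qquad
F_\infty:=\begin{cases}C_0z^{-5/4}&\text{if }p\geq2,\\ D_\beta+\mu(\tau)z^{-5/4}&\text{if }p=1.\end{cases}
\]
For $p=1$ the function $\mu$ is determined by the condition $\int_0^\infty F\,dr=0$, that is,
\[
\mu\int_0^\infty\chi z^{-5/4}dr=-\int_0^\infty D_\beta\,dr+\int_0^2(1-\chi)\big(D_\beta-C_0r\sigma^{-5/4}\big)dr.
\]
The integral on the left lies between $c\sigma^{-1/4}$ and $4\sigma^{-1/4}$, and the last integral is $O(\sigma^{-5/4})$. By Lemma \ref{lem:tail}, for $T$ large we get $\frac1{100}\leq\mu\leq C$ and $|\mu'|\leq C\sigma^{-1}$. By Lemma \ref{lem:a}, after enlarging $T$, we then have $F_\infty\geq D+\frac1{200}w$ for $r\geq1$. So for every $p$
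\[
F\geq D+\tfrac1{200}w,\qquad|F|+\sigma|F_\tau|\leq Cw.
\]

Let $G(r,\tau):=r^{-p}\int_0^rs^{p-1}F(s,\tau)\,ds$. We claim that $|G|+\sigma|G_\tau|\leq Cw$. For $r\leq1$ we have $G=\frac{C_0}{p+1}r\sigma^{-5/4}$. For $1\leq r\leq\sigma$ it suffices to use $w\leq\sigma^{-5/4}$. For $r\geq\sigma$ we use $w(s,\tau)\leq s^{-5/4}$: directly if $p\geq2$, and through the identity $G=-r^{-1}\int_r^\infty F\,ds$ if $p=1$. This proves the claim.

Finally let $u:=\int_r^\infty aG\,ds$. Then $u_r=-aG$ is smooth and odd in $r$, and the relation between $u$ and $F$ holds. The bounds on $u$ follow from the claim, from $|a_\tau|\leq C\sigma^{-1}$ and from $\int_r^\infty w\,ds\leq4z^{-1/4}$.
\end{proof}

We now fix $T$ and define
\begin{equation}\label{eq:g}
g:=g[h,a],\qquad h:=1+\eps^2u,\qquad\tau=\eps t.
\end{equation}
For small $\eps$ we have $\frac12\leq h\leq2$ and $(1+\eta)^{-1}g_{\R^n}\leq g\leq(1+\eta)g_{\R^n}$.

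\begin{proposition}\label{prop:Ric}
If $\eps$ is small, then $\Ric_g>0$.
\end{proposition}

\begin{proof}
Let $r>0$. By \eqref{eq:Ric} and Lemmas \ref{lem:a} and \ref{lem:u},
\[
\Ric_{tt}=\frac{\eps^2}{ahr}\Big[F-\frac{ra_{\tau\tau}}h+\eps^2\frac{ra_\tau u_\tau}{h^2}\Big]=\frac{\eps^2}{ahr}\big[F-ra_{\tau\tau}+O(\eps^2w)\big].
\]
Hence $\Ric_{tt}$, $k_2$ and $k_3=\Ric_{tt}-pk_2$ are all $O(\eps^2w/r)$, while $k_1\geq cw/r$. It follows that
\[
\Ric_{rr}=pk_1\big(1+O(\eps^2)\big)\geq cw/r,\qquad\Ric_{\vartheta\vartheta}\geq cw/r.
\]
Using \eqref{eq:aw} once more,
\[
\frac{\Ric_{rt}^2}{\Ric_{rr}}=\frac{\eps^2}{ahr}\cdot p\,\frac{a_\tau^2}{a_r}\big(1+O(\eps^2)\big)=\frac{\eps^2}{ahr}\Big[p\,\frac{a_\tau^2}{a_r}+O(\eps^2w)\Big].
\]
Therefore
\[
\Ric_{tt}-\frac{\Ric_{rt}^2}{\Ric_{rr}}=\frac{\eps^2}{ahr}\big[F-D+O(\eps^2w)\big]\geq c\eps^2\frac wr,
\]
and $\Ric$ is positive definite off the axis. On the axis $\Ric$ is diagonal by symmetry. Its diagonal entries are positive by continuity, because $w/r\to\sigma^{-5/4}$ as $r\to0$.
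\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Quantities without subscript now refer to the metric \eqref{eq:g}, and $I(V):=\inf\{\Pe(E):|E|=V\}$ is its isoperimetric profile. We first show that every model is seen at infinity.

\begin{lemma}\label{lem:upper}
Let $A\in\cA_m$, and let $E$ be a bounded set of finite perimeter and positive volume. Then for every $V>0$
\[
\frac{J(V)}V\leq\frac{\rad_A(E)\,\Pe_A(E)}{|E|_A},\qquad\frac{I(V)}{V^{\frac{n-1}n}}\leq\frac{\Pe_A(E)}{|E|_A^{\frac{n-1}n}}.
\]
In particular $J(V)\leq\Lambda(m)V$.
\end{lemma}

\begin{proof}
The right-hand sides do not change if $(A,E)$ is replaced by $(A(\cdot/\lambda),\lambda E)$, so we may assume that $|E|_A=V$. By \eqref{eq:dense} there are $j_k\to\infty$ with $1+(m-1)\psi_{j_k+1}\to A$ locally uniformly. Let $g_k$ be the pull-back of $g$ under the translation $t\mapsto t+3\tau_{j_k}/\eps$. Since $\beta$ and $u$ tend to $0$ uniformly as $\tau\to\infty$, we have $g_k\to g_A$ locally uniformly.

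The function $\lambda\mapsto|\lambda E|_A$ is continuous and strictly increasing, so there are $\lambda_k\to1$ with $|\lambda_kE|_{g_k}=V$. The pull-backs of $g_k$ under the dilations by $\lambda_k$ still converge to $g_A$ locally uniformly. Hence $\Pe_{g_k}(\lambda_kE)\to\Pe_A(E)$ and $\limsup_k\rad_{g_k}(\lambda_kE)\leq\rad_A(E)$.
\end{proof}

Next we show that no set achieves the value $\Lambda(m)$.

\begin{proposition}\label{prop:lower}
If $\eps$ is small, every set $E$ with $0<|E|<\infty$ satisfies $\rad(E)\,\Pe(E)>\Lambda(m)|E|$.
\end{proposition}

\begin{proof}
Suppose that $R\,\Pe(E)\leq\Lambda(m)|E|$, where $R=\rad(E)$. The Euclidean isoperimetric inequality gives $\Pe(E)\geq c|E|^{(n-1)/n}$. Since $\Lambda(m)\leq n$, it follows that $R<\infty$ and
\begin{equation}\label{eq:fat}
|E|\geq cR^n.
\end{equation}
Let $B\supset E$ be a ball of radius $R$, with center $(t_0,x_0)$. As $g\geq\frac14g_{\R^n}$, this ball is contained in
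\[
Z:=[t_0-2R,t_0+2R]\times X,\qquad X:=\{x\in\R^{n-1}:|x-x_0|\leq2R\}.
\]
Put $r_0=|x_0|$, $\sigma_0=\sigma(\eps t_0)$, $S=r_0+\sigma_0+R$ and $\mathcal T=[\eps(t_0-2R),\eps(t_0+2R)]$.

\emph{Step 1: a model lying below $g$.} Define
\[
A(r):=\min_{\tau\in\mathcal T}a\big(\min\{r,r_0+2R\},\tau\big),\qquad H(t):=\min_{x\in X}h(|x|,\eps t),\qquad\bar g:=g[H,A].
\]
The function $A$ is continuous and non-decreasing, with $A(0)=1$. By \eqref{eq:a} it belongs to $\cA_{m'}$, where $m':=m-(2S)^{-1/4}\geq1$. The change of variable $t\mapsto\int_0^tH$ is an isometry from $\bar g$ to $g_A$. Moreover $\bar g\leq g$ on $Z$, and the minimizing $g$-geodesics from the center of $B$ to the points of $B$ stay in $Z$. So $\rad_{\bar g}(E)\leq R$ and $\Pe_{\bar g}(E)\leq\Pe(E)$, whence
\begin{equation}\label{eq:step1}
R\,\Pe(E)\geq\Lambda(m')\,|E|_{\bar g}.
\end{equation}

\emph{Step 2: the loss of volume.} We claim that
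\begin{equation}\label{eq:loss}
\int_Z\big[(a-A)+(h-H)\big]\,dt\,dx\leq C\eps R^nS^{-1/4}.
\end{equation}
By \eqref{eq:a} we have $|a_\tau|\leq Cr^{-1}z^{-1/4}$. Thus on $Z$
\[
0\leq a-A\leq\frac Cr\int_{\mathcal T}z^{-1/4}d\tau,\qquad0\leq h-H\leq C\eps^2\max_{x\in X}z^{-1/4}.
\]
Recall that $\mathcal T$ has length $4\eps R$. Since $n-1\geq2$, we also have $\int_Xr^{-\gamma}dx\leq CR^{n-1-\gamma}$ for $\gamma\in\{1,\frac54\}$.

If $r_0+\sigma_0\geq10R$, then $z\geq S/2$ on $Z$. So $a-A\leq C\eps Rr^{-1}S^{-1/4}$ and $h-H\leq C\eps^2S^{-1/4}$, and \eqref{eq:loss} follows by integration.

Otherwise $S\leq11R$. We then use $z\geq r$ to get $a-A\leq C\eps Rr^{-5/4}$, and $z\geq\eps|t|$ to get $h-H\leq C\eps^{7/4}|t|^{-1/4}$. The integral in \eqref{eq:loss} is at most $C\eps R^{n-1/4}$, which proves the claim.

\emph{Step 3: conclusion.} The two volume densities are $ha$ and $HA$. So \eqref{eq:loss} and \eqref{eq:fat} give $|E|_{\bar g}\geq(1-C\eps S^{-1/4})|E|$. Combining this with \eqref{eq:step1} and \eqref{eq:tilt},
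\[
\frac{R\,\Pe(E)}{|E|}\geq\Lambda(m')-nC\eps S^{-1/4}\geq\Lambda(m)+\big(2^{-1/4}\kappa-nC\eps\big)S^{-1/4}.
\]
If $nC\eps<\kappa/2$, a condition which does not involve $E$, the right-hand side exceeds $\Lambda(m)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\eps$ small and $g$ as in \eqref{eq:g}. The curvature is positive by Proposition \ref{prop:Ric}. By Lemma \ref{lem:upper} and Proposition \ref{prop:lower}, $J(V)=\Lambda(m)V$ for every $V>0$ and the infimum is never attained. This proves (i).

For (ii) consider the cone $g_m=dt^2+m^2dr^2+r^2g_S$. Its unit ball $U=\{t^2+m^2r^2<1\}$ has volume $\alpha\omega_n$ and perimeter $n\alpha\omega_n$, where $\alpha=m^{2-n}$. Apply Lemma \ref{lem:upper} to $E=U$, with functions $A\in\cA_m$ converging to $m$ on $(0,\infty)$. Since $g_A\leq g_m$, we obtain
\begin{equation}\label{eq:I}
I(V)\leq n(\alpha\omega_n)^{\frac1n}V^{\frac{n-1}n}.
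\end{equation}
On the other hand $a\leq m$, and $h\to1$ at infinity. Measuring lengths along Euclidean rays from the origin shows that $\lambda U\subset B_{\lambda+o(\lambda)}(0)$ as $\lambda\to\infty$. Moreover $(ha)(\lambda r,\lambda\tau)\to m$ boundedly for every $r>0$, so $\lambda^{-n}|\lambda U|\to\alpha\omega_n$. Hence $\AVR\geq\alpha$.

We now use the sharp isoperimetric inequality of \cite{Br}, in the rigid form of \cite[Theorem 1.1]{APPS}. If $\Ric\geq0$ and $\AVR>0$, every set with $0<|E|<\infty$ satisfies $\Pe(E)\geq n(\AVR\,\omega_n)^{1/n}|E|^{(n-1)/n}$, and equality forces the space to be a metric cone. By \eqref{eq:I} an isoperimetric region would give equality. A smooth manifold which is a metric cone is flat, and this is excluded by $\Ric>0$.
\end{proof}

\section{Further comments}\label{sec:further}

By \cite[Theorem 1.6]{MS}, the boundary of a minimizer is $C^{1,1}$ near the enclosing sphere, provided that this sphere is smooth. The proviso cannot be removed, even on a flat surface.

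\begin{example}[A minimizer with corners]
Let $M=\R\times(\R/2\mathbb Z)$, with coordinates $t$ and $x\in[-1,1]$, and let $V>\pi$. The band $\{|t|<V/4\}$ has perimeter $4$ and radius $(1+V^2/16)^{1/2}$, so $J(V)<2V$. The band is not a minimizer. Indeed, replace its two sides by circular arcs over $[-1,1]$ of small curvature $k$, keeping the area fixed. The endpoints move to height $V/4-k/3+O(k^2)$, so the radius decreases to first order, while the perimeter is $4+O(k^2)$.

By Theorem \ref{thm:surf} there is a minimizer $E\subset B_r(0)$, with $r=\rad(E)>1$. By Steiner symmetrization we may take $E=\{|t|<f(x)\}$, with $f\leq\sqrt{r^2-x^2}$ of bounded variation. We have $f>0$ a.e., since otherwise we could cut $M$ along a line missing $E$, and the planar isoperimetric inequality would give $r\Pe(E)\geq2V$. Thus $\Pe(E)\geq2\int_{-1}^1\sqrt{1+f'^2}\geq4$, the integral being understood in the $BV$ sense.

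Let $H=\sqrt{r^2-1}$. Then $V>4H$, since otherwise the band would lie in $B_r(0)$ and would be a minimizer. So there is a concave circular arc $v\leq\sqrt{r^2-x^2}$, of curvature $k\in(0,1/r]$, with $v(\pm1)=H$ and $\int v=\int f$. Since $v'/\sqrt{1+v'^2}=-kx$, convexity gives
\[
\int_{-1}^1\sqrt{1+f'^2}-\int_{-1}^1\sqrt{1+v'^2}\geq-k\int_{-1}^1x\,(f-v)'=k\big(2H-f(1)-f(-1)\big)\geq0.
\]
Hence $\{|t|<v(x)\}$ is also a minimizer, of radius $r$. Its boundary has corners at the two points $(\pm H,1)$ of the enclosing sphere, so it is not $C^1$.\hfill$\Box$
\end{example}

Finally, our results concern Ricci curvature only. We do not decide for which volumes isoperimetric-isodiametric regions exist under non-negative \emph{sectional} curvature when $n\geq3$.

\end{document}
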